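# A short proof of the determinantal formula for higher Hessians

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X\subset\mathbb P^r$ be a smooth complete intersection curve over an algebraically closed field of characteristic zero. Cukierman constructed, for every $m$, a complex of graded free modules on $X$ whose determinant is a quotient of forms cutting out the $m$-flexes with their weights. We give a short proof of this theorem. After one change of formal coordinates, an explicit homotopy contracts the complex onto a Wronskian matrix.

**Contents.**

§1 Introduction.
§2 Preliminaries on determinants and Div.
§3 Taylor expansions and complete intersections.
§4 Hessians.

## §1 Introduction.

This note gives a short proof of a theorem of Cukierman which generalizes the classical relation between the Hessian of a plane curve and its flexes.

For a smooth plane curve $F=0$, the form $\det(\partial^2F/\partial x_i\partial x_j)$ detects the points where a line has exceptional contact with the curve. Cayley [Ca,2] found the analogous form for conics; one of his coefficients was later corrected in [MM]. Clebsch treated the contact of planes with a complete intersection in $\mathbb P^3$ (see [S], Art. 363).

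To pose the general problem, let $k$ be algebraically closed of characteristic zero, let $X\subset\mathbb P^r_k$ be a smooth connected curve, and fix $m\in\mathbb N$. Put
$$V=H^0(X,\mathcal O_X(m)),\qquad n+1=\dim V .$$
At a point $p\in X$ the nonzero elements of $V$ have $n+1$ different orders of vanishing $a_0<\dots<a_n$. The *weight* of $p$ is $w(p)=\sum_j(a_j-j)$, and the *divisor of $m$-flexes* is $\sum_p w(p)\,p$. A *rational $m$-Hessian* is a quotient of two forms, neither identically zero on $X$, whose divisor on $X$ is the divisor of $m$-flexes.

When $X$ is a complete intersection, Cukierman writes down a homomorphism of complexes $\tilde\tau:\mathcal H\to\mathcal C$, given by explicit matrices of forms. His main theorem ([Cu], (5.19)) says that its determinant is a rational $m$-Hessian. We prove this in (4.2), for the same complexes and for all $r$, $m$ and multidegrees.

The proof in [Cu], the only one we know of, goes through sheaves of principal parts. It establishes Euler sequences for differential operators on $\mathbb P^r$ and a Koszul resolution for the principal parts of $X$, each by induction on the order from a result of Illusie. It then builds an intermediate complex of principal parts and transports Div along a chain of quasi-isomorphisms.

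Our argument uses none of these steps. On the affine cone we take as formal coordinates the dehomogenized equations of $X$, a parameter along $X$, and the logarithm of a linear form. In these coordinates the Koszul part and the Euler part of the differential become linear simultaneously. The differential then pairs off all the variables except the parameter along $X$, and the homology can be read off.

This simultaneous linearization, carried out in (3.5), is our contribution. The complexes and the theorem are Cukierman's. The homotopy is the familiar one between the Koszul and de Rham differentials. Determinants of complexes go back to Cayley [Ca,1], the length formula (2.2) is known ([KM]; [GKZ], Appendix A), and the Wronskian computation (4.1) is classical (see [ACGH]). We include proofs of (2.2) and (4.1), so that only textbook facts are assumed.

## §2 Preliminaries on determinants and Div.

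We recall how the determinant of a complex is formed and compute its order at a point. Differentials lower degree by one.

**(2.1)** Let $(T,\mu)$ be a bounded exact complex of finite dimensional vector spaces, with bases $B_i$. Choose subsets $B_i'\subset B_i$ such that $\mu$ maps $B'_i$ bijectively onto a basis of $\mu(T_i)$. By exactness, $\mu(B'_{i+1})$ and $B'_i$ together form a basis of $T_i$. Equivalently, the submatrix $M_i$ of $\mu:T_{i+1}\to T_i$ with columns $B'_{i+1}$ and rows $B_i-B'_i$ is square and invertible. Such a choice of minors is called *admissible*, and one sets
$$\det T=\prod_i(\det M_i)^{(-1)^i}.$$
If a second choice changes the basis $\mu(B'_i)$ by a matrix of determinant $c_i$, it multiplies $\det M_i$ by $\pm c_ic_{i+1}$. So $\det T$ is independent of the choice, up to sign.

**(2.2) PROPOSITION.** *Let $T$ be a bounded complex of finite free modules, with bases, over a discrete valuation ring. If $T$ is exact over the fraction field, then*
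$$\operatorname{ord}(\det T)=\sum_i(-1)^i\operatorname{length}H_i(T).$$

PROOF: Let $T'_i$ be the submodule spanned by $B'_i$. The modules $S_i=T'_i\oplus\mu(T'_{i+1})$ form an exact subcomplex, so $T/S$ has the same homology as $T$. Moreover $T_i/S_i=\operatorname{coker}M_i$, which has length $\operatorname{ord}(\det M_i)$ by the elementary divisor theorem. Both sides therefore equal the Euler characteristic of $T/S$. ∎

**(2.3)** Let $\mathcal T$ be a bounded, generically exact complex on $X$ whose terms are finite sums of sheaves $\mathcal O_X(a)$ and whose differentials are given by matrices of forms. The minors of these matrices are forms, so an admissible choice over $k(X)$ expresses $\det\mathcal T$ as a quotient of forms that are nonzero on $X$. Its divisor on $X$ is $\operatorname{Div}(\mathcal T)$ (see [KM] and [Cu], (4.5)). The determinant and the Div of a homomorphism of complexes are those of its mapping cone.

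## §3 Taylor expansions and complete intersections.

In this section we define $\tilde\tau:\mathcal H\to\mathcal C$ and compute the map it induces on homology.

**(3.1)** From now on $X$ is the smooth complete intersection of forms $F_1,\dots,F_{r-1}\in A=k[x_0,\dots,x_r]$ of degrees $d_1,\dots,d_{r-1}$. Then the $F_j$ are a regular sequence, $X$ is connected, and $V=(A/(F_1,\dots,F_{r-1}))_m$ ([H], II, Ex. 8.4 and III, Ex. 5.5).

Take anticommuting variables $\theta,e_1,\dots,e_{r-1}$; derivatives with respect to them are taken from the left. For $J\subset\{1,\dots,r-1\}$, let $e_J$ be the ordered product of the $e_j$ with $j\in J$, and put $d_J=\sum_{j\in J}d_j$. Define
$$\mathcal H_i=\bigoplus_{|J|=i}A_{m-d_J}\,e_J\otimes_k\mathcal O_X,\qquad \kappa=\Big(\sum_jF_j\frac{\partial}{\partial e_j}\Big)\otimes1 .$$
This is the degree $m$ part of the Koszul complex of the $F_j$, tensored over $k$ with $\mathcal O_X$. Its only homology is therefore $H_0(\mathcal H)=V\otimes_k\mathcal O_X$.

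**(3.2)** Take commuting variables $y_0,\dots,y_r$ and put
$$z=x+y,\qquad E=\sum_i z_i\frac{\partial}{\partial y_i}.$$
Consider $A[y]\otimes\bigwedge(\theta,e_1,\dots,e_{r-1})$ modulo the monomials of total degree $>n$ in $y,\theta,e$. It has an $A$-basis consisting of the monomials
$$y^\alpha\theta^ce_J,\qquad c\in\{0,1\},\quad|\alpha|+c+|J|\le n .$$
For $g\in A[y]$ and $G\in A_{m-d_J}$ define
$$\delta(g\,\theta^ce_J)=\sum_j\big(F_j(z)-F_j(x)\big)\,g\,\frac{\partial(\theta^ce_J)}{\partial e_j}+(E-m+d_J)(g)\,\theta^{c+1}e_J,$$
$$\tilde\tau(G\,e_J)=G(z)\,e_J .$$
The $A$-linear operator $\delta$ does not lower the total degree in $y,\theta,e$, so it is defined on the quotient.

Let $\mathcal C$ be the direct sum of one copy of $\mathcal O_X(m-d_J-|\alpha|)$ for each basis monomial, placed in homological degree $|J|-c$. In the monomial bases, the formulas above are matrices of forms in $x$ defining maps $\delta:\mathcal C_i\to\mathcal C_{i-1}$ and $\tilde\tau:\mathcal H_i\to\mathcal C_i$. On $X$ we have $F_j(x)=0$, and Euler's identity gives $(E-m+d_J)(G(z))=0$. Hence $\delta\tilde\tau=\tilde\tau\kappa$.

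**(3.3) REMARK.** This is the homomorphism of [Cu], (5.19). The module of principal parts $\mathrm P^q_{A/k}$ used there is $A[y]/(y)^{q+1}$, with universal operator $G\mapsto G(z)$. The monomials with $c=0$ and those with $c=1$ give the two truncated Koszul complexes $\mathrm P^n$ and $\mathrm P^{n-1}$ of [Cu], (3.8) and (5.15). The map $\epsilon$ between them is defined there as the transpose of right multiplication by $\sum x_i\,\partial/\partial x_i-m+d_J$ on differential operators. Thus it is $A$-linear and sends $G(z)$ to $(\deg G-m+d_J)\,G(z)$ for every form $G$, so it equals $E-m+d_J$. Hence $\mathcal C$ is the shifted cone of $\epsilon$, as in [Cu], (5.18). This comparison is not used in the proofs.

**(3.4)** Fix $p\in X$ and write $\mathcal O=\mathcal O_{X,p}$. By the Jacobian criterion we may number the coordinates so that both $x_0$ and
$$\rho=\det(\partial F_j/\partial x_i)_{1\le j\le r-1,\ 2\le i\le r}$$
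are nonzero at $p$. Set $x_0=1$, which trivializes the twists and makes the $x_i$ elements of $\mathcal O$. Then $s=x_1-x_1(p)$ is a local parameter at $p$. By the Leibniz rule, Taylor expansion
$$\operatorname{Tay}:\mathcal O\to\mathcal O[[t]],\qquad \operatorname{Tay}(g)=\sum_{i\ge0}\frac{1}{i!}\frac{d^ig}{ds^i}\,t^i$$
is a homomorphism of $k$-algebras.

**(3.5) PROPOSITION.** *The stalk $(\mathcal C_p,\delta)$ is a complex with homology only in degree zero. There is an isomorphism $H_0(\mathcal C_p)\cong\mathcal O[t]/(t^{n+1})$ under which $H_0(\tilde\tau_p)$ becomes*
$$W:V\otimes_k\mathcal O\to\mathcal O[t]/(t^{n+1}),\qquad W(g\otimes1)=\operatorname{Tay}(g)\bmod t^{n+1}.$$

PROOF: (a) *Coordinates.* In $\mathcal O[[y]]$, where $z_0=1+y_0$, put
$$u=\log z_0,\qquad t=\frac{z_1}{z_0}-x_1,\qquad f_j=\frac{F_j(z)}{z_0^{d_j}} .$$
These series have no constant term, and their linear parts are
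$$y_0,\qquad y_1-x_1y_0,\qquad\sum_{i\ge1}\frac{\partial F_j}{\partial x_i}(x)\,(y_i-x_iy_0).$$
The determinant of these linear forms is the unit $\rho$. Therefore $\mathcal O[[y]]=\mathcal O[[u,t,f]]$, and the ideals $(y)$ and $(u,t,f)$ coincide. So $\mathcal C_p$ is the algebra
$$R=\mathcal O[u,t,f_1,\dots,f_{r-1}]\otimes\textstyle\bigwedge(\theta,e_1,\dots,e_{r-1})$$
modulo the monomials of total degree $>n$. We have $Eu=1$, and $Et=Ef_j=0$ because $t$ and $f_j$ are homogeneous of degree zero in $z$. Thus $E=\partial/\partial u$.

(b) *The differential.* Write the coefficient of each $\theta^ce_J$ in the form $z_0^{m-d_J}g$, and use $g$ as the new coefficient. Since
$$F_j(z)\,z_0^{m-d_J}=z_0^{m-d_J+d_j}f_j,\qquad(E-m+d_J)(z_0^{m-d_J}g)=z_0^{m-d_J}\frac{\partial g}{\partial u},$$
after this rescaling we have
$$\delta=\sum_jf_j\frac{\partial}{\partial e_j}+\theta\frac{\partial}{\partial u}.$$
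This is the odd derivation of $R$ that sends $e_j\mapsto f_j$ and $u\mapsto\theta$, and kills the other variables. In particular $\delta^2=0$.

(c) *The homology.* Let
$$h=\sum_je_j\frac{\partial}{\partial f_j}+u\frac{\partial}{\partial\theta}.$$
Both $\delta$ and $h$ preserve total degree, so they act on $\mathcal C_p$. They also preserve the degree $\nu$ in the variables other than $t$. The even derivation $\delta h+h\delta$ kills $t$ and fixes $u,f_j,\theta,e_j$, so it is multiplication by $\nu$. Hence each summand of $\mathcal C_p$ with $\nu>0$ is contracted by $h/\nu$. The summand with $\nu=0$ is $\mathcal O[t]/(t^{n+1})$, in homological degree zero.

(d) *The induced map.* By (b) and (c), for $G\in A_m$ the class of $\tilde\tau(G)$ is obtained from $G(z)/z_0^m$ by setting $u$ and all the $f_j$ equal to zero. Consider the continuous $\mathcal O$-algebra homomorphism
$$\sigma:\mathcal O[[y]]\to\mathcal O[[t]],\qquad\sigma(y_i)=\operatorname{Tay}(x_i)-x_i .$$
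It sends $G(z)$ to $\operatorname{Tay}(G(x))$ for every $G\in A$. In particular it sends $z_0$ to $1$, $z_1$ to $x_1+t$, and $F_j(z)$ to $0$. So $\sigma(u)=\sigma(f_j)=0$ and $\sigma(t)=t$, that is, $\sigma$ is the substitution in question. Finally $\sigma(G(z)/z_0^m)=\operatorname{Tay}(G(x))$, as claimed. ∎

## §4 Hessians.

It remains to find the order of $\det W$ and to apply (2.2).

**(4.1)** Keep the notation of (3.4). Choose a basis $g_0,\dots,g_n$ of $V$ with $g_j=s^{a_j}+(\text{higher terms})$. The matrix of $W$ has entries $W_{ij}=\frac1{i!}\,d^ig_j/ds^i$ for $0\le i,j\le n$. The function $s^{\,i-a_j}W_{ij}$ is regular at $p$, with value $\binom{a_j}{i}$. By Vandermonde's formula,
$$\det\left(\binom{a_j}{i}\right)=\frac{\prod_{i<j}(a_j-a_i)}{\prod_i i!}\ne0 .$$
Hence $\operatorname{ord}_p\det W=\sum_j(a_j-j)=w(p)$. So $W$ is injective, and its cokernel has length $w(p)$.

**(4.2) THEOREM** (Cukierman). *Let $X\subset\mathbb P^r_k$ be a smooth complete intersection curve and let $m\in\mathbb N$. Then $\tilde\tau:\mathcal H\to\mathcal C$ is a homomorphism of complexes with generically exact cone, and*
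$$\operatorname{Div}(\tilde\tau)=\sum_{p\in X}w(p)\,p .$$
*Every admissible choice of minors yields a rational $m$-Hessian for $X$, and all of these agree on $X$ up to sign.*

PROOF: By (3.2) and (3.5), $\tilde\tau$ is a homomorphism of complexes. Its cone is
$$\mathcal T_i=\mathcal C_i\oplus\mathcal H_{i-1},\qquad\mu(a,b)=(\delta a+\tilde\tau b,\,-\kappa b).$$
Let $p\in X$. By (3.1) and (3.5), $\mathcal H_p$ and $\mathcal C_p$ have homology only in degree zero, where $\tilde\tau$ induces $W$. By (4.1) and the long exact sequence of the cone, the only homology of $\mathcal T_p$ is $H_0(\mathcal T_p)=\operatorname{coker}W$, of length $w(p)$. Thus $\mathcal T$ is generically exact, and (2.2) gives $\operatorname{ord}_p\det\mathcal T=w(p)$. The last assertion follows from (2.3) and (2.1). ∎

**(4.3) REMARK.** The Wronskian section $w_L$ of [Cu], for $L=\mathcal O_X(m)$, is given locally by $\det W$. It therefore has the same divisor as $\det\mathcal T$, and the two sections correspond under an isomorphism of their line bundles. As in [Cu], the determinant is regular on $X$, but on $\mathbb P^r$ it is only asserted to be a quotient of forms.

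**(4.4)** We end with the classical case as an illustration. Let $X=(F=0)\subset\mathbb P^2$ have degree $d\ge2$, and take $m=1$, so that $n=2$. Write $e=e_1$, and let subscripts on $F$ now denote partial derivatives. The cone $\mathcal T_1\to\mathcal T_0\to\mathcal T_{-1}$ has ranks $7,11,4$, with bases
$$\{e,\ y_ie,\ x_i\otimes1\},\qquad\{y^\alpha\ (|\alpha|\le2),\ \theta e\},\qquad\{\theta,\ y_i\theta\}.$$
Choose $B_0'=\{1,\,y_0^2,\,y_0y_1,\,y_0y_2\}$. From $\delta(1)=-\theta$ and $\delta(y_0y_i)=(x_0y_i+x_iy_0)\theta$ we get $\det M_{-1}=\pm2x_0^3$. Expanding $\det M_0$ along the columns $x_i\otimes1$ and $y_0e$ gives
$$\det M_0=\pm x_0\begin{vmatrix}F_{11}/2&F_1&0\\F_{12}&F_2&F_1\\F_{22}/2&0&F_2\end{vmatrix}.$$
Therefore
$$\det\mathcal T=\pm\frac{F_{11}F_2^2-2F_{12}F_1F_2+F_{22}F_1^2}{4x_0^2}.$$
By Euler's relations this agrees on $X$ with $\pm\det(F_{ij})_{0\le i,j\le2}\big/\big(4(d-1)^2\big)$, a constant multiple of the usual Hessian.
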